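\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\X{\mathsf X}
\def\Y{\mathsf Y}
\def\calP{\mathcal P}
\def\E{\mathbb E}
\def\supp{\mathrm{supp}}

\begin{document}
\title{Contraction of R\'enyi Divergences by Splitting the Channel: A Short Proof of the Support Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vandenbroucque, Esposito and Gastpar determined which discrete channels have R\'enyi contraction constant equal to one. For orders $\alpha\leq1$ they are the channels having two rows with disjoint supports, and for $\alpha>1$ those having two rows with different supports. This note gives a short proof of that dichotomy which uses only data processing and the convexity of R\'enyi Divergences. Given two input distributions, we split off a part of the channel that sends both to the same output distribution, and the weight of this part bounds the contraction. Their closed formula at order infinity follows from the same step, with no optimisation problem to solve. We also give short proofs of their two results on extremal input distributions.
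\end{abstract}
\begin{IEEEkeywords}
R\'enyi Divergences, Strong Data-Processing Inequality, Ultra-Mixing, Local Differential Privacy
\end{IEEEkeywords}

\section{Introduction}\noindent
Two distributions never become easier to distinguish after passing through the same channel. This is the Data-Processing Inequality (DPI), and a Strong Data-Processing Inequality (SDPI) improves it by a constant factor. The first question about a channel is whether this factor can be taken below one. For the usual $\varphi$-Divergences it can exactly when every two rows of the channel overlap~\cite{cohen,raginsky}. For R\'enyi Divergences, after partial results in~\cite{jin,grosse}, Vandenbroucque, Esposito and Gastpar~\cite[Theorem 2]{veg} showed that the answer depends on the order $\alpha$: overlap suffices for $\alpha\leq1$, while for $\alpha>1$ all rows must have the same support. We regard this dichotomy as the main theorem of~\cite{veg}. Its quantitative companion is a closed formula for the SDPI constant of order infinity~\cite[Theorem 5]{veg}.

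The existing arguments have several stages. For $\alpha\leq1$, the proof in~\cite{veg} compares the R\'enyi constant with those of the Hellinger, $\chi^2$ and Total Variation divergences, and imports contraction theorems from~\cite{cohen,jin}. For $\alpha>1$, it treats vanishing, intermediate and diverging input divergence separately. The closed formula is reached through a reduction to binary inputs, a fractional knapsack problem and a one-variable maximisation. The extended version~\cite{veglong} offers two further routes to strict contraction for $\alpha>1$. One is an upper bound at finite orders in terms of the Hellinger constant, which must then be bounded in turn. The other combines the closed formula with monotonicity in $\alpha$, proved there through optimality conditions and a comparison of three orders.\footnote{Our comparison with~\cite{veglong} rests on its stated results and its outline of the monotonicity proof, not on its appendices.}

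We prove the dichotomy and the closed formula directly. For $\alpha>1$, including $\alpha=\infty$, the upper bound takes one auxiliary kernel, one use of convexity and one use of the DPI. For $\alpha\leq1$ it takes, in addition, a three-line lemma. No result on SDPI constants is assumed, and there is no compactness argument, local expansion or reduction of the alphabet. The theorems are those of~\cite{veg}; the contribution lies in the proofs.

Section~\ref{sec:background} fixes notation and lists the standard facts that we use. Section~\ref{sec:main} states the results and explains the splitting, and Section~\ref{sec:applications} records consequences for privacy and for Markov chains.

\section{Background and Definitions}\label{sec:background}\noindent
The alphabets $\X$ and $\Y$ are finite, with $|\X|\geq2$. We write $\calP(\X)$ for the probability measures on $\X$ and $\delta_x$ for the point mass at $x$. Inequalities between measures are pointwise, and logarithms are natural.

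\subsection{Markov Kernels}\noindent
A Markov kernel $K\in\calP(\Y|\X)$ is a family of rows $K_x=K(\cdot|x)\in\calP(\Y)$. It sends $\mu\in\calP(\X)$ to $\mu K=\sum_x\mu(x)K_x$. Two numbers measure how much its rows have in common.
\begin{definition}
The overlap and the ultra-mixing constant of $K$ are, respectively,
\begin{align*}
\omega(K)&\triangleq\min_{x,x'\in\X}\ \sum_{y\in\Y}\min\{K(y|x),K(y|x')\},\\
\rho(K)&\triangleq\min_{x,x'\in\X}\ \min_{y\in\supp(K_x)}\frac{K(y|x')}{K(y|x)}.
\end{align*}
\end{definition}
Both lie in $[0,1]$, and each equals $1$ exactly when all rows coincide. We have $\omega(K)=0$ exactly when two rows have disjoint supports, and $\rho(K)=0$ exactly when two rows have different supports. Moreover,
\begin{equation}\label{eq:ultra}
K_x\geq\rho(K)\,K_{x'}\quad\text{for all }x,x'\in\X,
\end{equation}
which is the ultra-mixing condition of~\cite{delmoral}.

\subsection{R\'enyi Divergences and SDPI Constants}
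\begin{definition}
For $\alpha\in(0,1)\cup(1,\infty)$ and $\nu,\mu\in\calP(\X)$, let
\begin{align*}
H_\alpha(\nu\|\mu)&\triangleq\sum_{x\in\supp(\nu)}\nu(x)^\alpha\mu(x)^{1-\alpha},\\
D_\alpha(\nu\|\mu)&\triangleq\frac1{\alpha-1}\log H_\alpha(\nu\|\mu)\in[0,\infty].
\end{align*}
Taking limits in $\alpha$ gives $D_0(\nu\|\mu)=-\log\mu(\supp(\nu))$, the KL Divergence $D_1$, and $D_\infty(\nu\|\mu)=\log\max_{x\in\supp(\nu)}\nu(x)/\mu(x)$.
\end{definition}
We use three standard properties~\cite[Theorems 9, 11 and 12]{vanerven}, whose proofs are recalled in Appendix~\ref{app:facts}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item For $\alpha\in[0,\infty]$ and every Markov kernel $R$, $D_\alpha(\nu R\|\mu R)\leq D_\alpha(\nu\|\mu)$.
\item For $\alpha\in[0,1]$, $D_\alpha(\nu\|\mu)$ is convex in the pair $(\nu,\mu)$.
\item For $\alpha\in[0,\infty]$, $D_\alpha(\nu\|\mu)$ is convex in $\mu$.
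\end{enumerate}
The SDPI constants are
\begin{equation*}
\eta_\alpha(\mu,K)\triangleq\sup_{\nu:\,0<D_\alpha(\nu\|\mu)<\infty}\frac{D_\alpha(\nu K\|\mu K)}{D_\alpha(\nu\|\mu)}
\end{equation*}
and $\eta_\alpha(K)\triangleq\sup_\mu\eta_\alpha(\mu,K)$, where an empty supremum is $0$. By (F1), they are at most $1$.

\begin{remark}
Conventions vary in two respects, and our proofs cover all the variants. First,~\cite{veg} requires $\nu\ll\mu$ at every order, whereas~\cite{veglong} does not. Our upper bounds hold for all pairs, and our lower bounds use absolutely continuous ones. Second,~\cite{veglong} defines $\eta_0$ through the reverse KL Divergence $D_1(\mu\|\nu)$ in place of $D_0(\nu\|\mu)$. This divergence also satisfies (F1)--(F3).
\end{remark}

\section{Main Results}\label{sec:main}\noindent
We begin with two upper bounds and then read off the dichotomy and the closed formula. Complete proofs are in the appendices; the dichotomy occupies Appendices~\ref{app:bounds} and~\ref{app:dichotomy}.

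\subsection{Bounds from Splitting the Channel}
\begin{proposition}\label{prop:bounds}
Every $K\in\calP(\Y|\X)$ satisfies:
\begin{enumerate}[a)]
\item $\eta_\alpha(K)\leq1-\omega(K)$ for $\alpha\in[0,1]$,
\item $\eta_\alpha(K)\leq1-\rho(K)$ for $\alpha\in[0,\infty]$.
\end{enumerate}
\end{proposition}
By Dobrushin's formula~\cite{dobrushin}, Part a) is equivalent to~\cite[Proposition 2a]{veg}. Part b) is also a consequence of the closed formula of~\cite{veg} and the monotonicity theorem of~\cite{veglong}. Here it comes first, and the formula is deduced from it.

For both parts we fix the inputs $\nu,\mu$ and then find Markov kernels $L,R$ such that
\begin{equation}\label{eq:split}
K=cL+(1-c)R,\qquad\nu L=\mu L,
\end{equation}
with $c=\omega(K)$ or $c=\rho(K)$. The part $L$ contributes no divergence and $R$ obeys the DPI, so joint convexity gives the factor $1-c$. The kernels depend on the inputs, but $c$ does not.

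For $\alpha>1$ joint convexity fails. The remedy is to take \emph{every row of $L$ equal to $\nu K$}, which~\eqref{eq:ultra} permits. Then $\nu L=\nu R=\nu K$. Only the second argument of the divergence is being mixed, so (F3) is enough.

For $\alpha\leq1$ the obstacle is different: rows may overlap in pairs although no output is common to all of them. We build $L$ by hiding the input in a random pair whose law is the same under $\nu$ and $\mu$, and then sampling from the overlap of the two corresponding rows.
\begin{lemma}\label{lem:pair}
For distinct $\nu,\mu\in\calP(\X)$ there is a kernel $W\in\calP(\X\times\X|\X)$ such that $\nu W=\mu W$, and $W(a,b|x)>0$ only if $x\in\{a,b\}$.
\end{lemma}

These constructions have classical ancestors. Splitting off a constant kernel is Doeblin's device, and its combination with joint convexity is well known~\cite{raginsky},~\cite[Section 2.4]{hirche}. Splittings of ultra-mixing kernels are used in~\cite{delmoral} and, for privacy amplification, in~\cite{balle}. The product measure behind Lemma~\ref{lem:pair} is the one in the usual proof of Dobrushin's formula, and the lemma is a form of the familiar decomposition of a centred law into centred two-point laws. What we add is the choice of $L$ adapted to the inputs, and in particular the observation that splitting along $\nu K$ removes the need for joint convexity.

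\subsection{The Support Dichotomy}\noindent
Proposition~\ref{prop:bounds} gives the harder direction of each equivalence below. For the other direction we test a point mass against a two-point measure, as is done in~\cite{veg} for $\alpha>1$.
\begin{theorem}[{\cite[Theorem 2]{veg}}]\label{thm:dichotomy}
Let $K\in\calP(\Y|\X)$.
\begin{enumerate}[a)]
\item If $\alpha\in[0,1]$, then $\eta_\alpha(K)=1$ exactly when two rows of $K$ have disjoint supports.
\item If $\alpha\in(1,\infty]$, then $\eta_\alpha(K)=1$ exactly when two rows of $K$ have different supports.
\end{enumerate}
\end{theorem}
\begin{example}
Let $K$ send each of three symbols to one of the other two, uniformly at random. Then $\omega(K)=\frac12$ and $\rho(K)=0$, so $\eta_\alpha(K)\leq\frac12$ for $\alpha\leq1$ and $\eta_\alpha(K)=1$ for $\alpha>1$. Every column of $K$ contains a zero, so no constant kernel $L$ satisfies~\eqref{eq:split} with $c>0$.
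\end{example}
\begin{remark}
The difficulty in Part b) is uniformity in the inputs. An argument by limiting cases has to account for pairs such as $\nu=(1-t,t)$ and $\mu=(1-t^2,t^2)$, which merge as $t\to0$ although $D_2(\nu\|\mu)\to\log2$. The splitting treats all pairs alike.
\end{remark}

\subsection{Contraction at Order Infinity}\noindent
The same test distributions show that Proposition~\ref{prop:bounds}b) is an equality at $\alpha=\infty$.
\begin{theorem}[{\cite[Theorem 5]{veg}}]\label{thm:infinity}
Every $K\in\calP(\Y|\X)$ satisfies
\begin{equation*}
\eta_\infty(K)=1-\rho(K).
\end{equation*}
\end{theorem}

\subsection{Extremal Input Distributions}\noindent
In~\cite{veg}, Theorem~\ref{thm:infinity} is derived from the next two results. Nothing above depends on them, but they are of independent interest and also have short proofs.
\begin{theorem}[{\cite[Theorem 1]{veg}}]\label{thm:binary}
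For $\alpha\in[1,\infty]$, the supremum defining $\eta_\alpha(K)$ is unchanged if $\nu$ and $\mu$ are required to be supported on a common two-point set.
\end{theorem}
The case $\alpha=1$ is due to Ordentlich and Polyanskiy~\cite{op}, and the case $\alpha=\infty$ was also obtained in~\cite{yadav}. Our proof keeps the convexity step of~\cite{op,veg} and replaces their analysis of extreme points by conditioning on the pair from Lemma~\ref{lem:pair}.
\begin{theorem}[{\cite[Theorem 4]{veg}}]\label{thm:sets}
Write $\mu_{|A}$ for $\mu$ conditioned on $A\subseteq\X$. For all $\mu\in\calP(\X)$ and $K\in\calP(\Y|\X)$,
\begin{equation*}
\eta_\infty(\mu,K)=\sup_{A:\,0<\mu(A)<1}\frac{D_\infty(\mu_{|A}K\|\mu K)}{D_\infty(\mu_{|A}\|\mu)}.
\end{equation*}
\end{theorem}
Here the knapsack problem of~\cite{veg} is replaced by the standard layer-cake passage from sets to functions. The remaining theorem of~\cite{veg}, that $\eta_\alpha(K)$ equals the $\chi^2$-SDPI constant for $\alpha\leq1$, is neither used nor reproved in this note.

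\section{Connections and Applications}\label{sec:applications}
\subsection{Local Differential Privacy}\noindent
A kernel is $\varepsilon$-locally differentially private when $K_{x'}\leq e^\varepsilon K_x$ for all $x,x'$, that is, when $\rho(K)\geq e^{-\varepsilon}$. By Theorem~\ref{thm:infinity}, this is equivalent to $\eta_\infty(K)\leq1-e^{-\varepsilon}$, which recovers~\cite[Corollary 2]{veg}. Proposition~\ref{prop:bounds}b) gives the same bound at every order. Its proof does not use finiteness of the alphabets, so this bound also holds for private mechanisms on arbitrary measurable spaces. For finite alphabets, the sharp bound at each order is found in~\cite{veglong}.

\subsection{Convergence of Markov Chains}\noindent
Let $K\in\calP(\X|\X)$ be irreducible and aperiodic, with stationary distribution $\pi$. Some power $K^m$ has only positive entries, so $\rho(K^m)>0$. Applying Proposition~\ref{prop:bounds}b) to each block of $m$ steps, and (F1) to the remaining steps, gives
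\begin{equation*}
D_\alpha(\nu K^n\|\pi)\leq\big(1-\rho(K^m)\big)^{\lfloor n/m\rfloor}D_\alpha(\nu\|\pi)
\end{equation*}
for all $\nu$ and $n\geq m$, at a rate that does not depend on $\alpha$.

\newpage
\onecolumn
\appendices

\section{Standard Facts about R\'enyi Divergences}\label{app:facts}\noindent
We recall why (F1)--(F3) hold. The map $(s,t)\mapsto s^\alpha t^{1-\alpha}$ is homogeneous of degree one, concave for $0<\alpha<1$ and convex for $\alpha>1$. It is therefore superadditive in the first case and subadditive in the second. Applying this to $\sum_xR(y|x)\big(\nu(x),\mu(x)\big)$ and summing over $y$ gives (F1). Also, $H_\alpha$ is jointly concave in the first case and jointly convex in the second. Since $-\log$ is convex and decreasing, (F2) follows, and with it (F3) for $\alpha<1$. For $\alpha>1$, $\nu\ll\mu_0$, $\nu\ll\mu_1$ and $0<t<1$, the bound $(1-t)\mu_0+t\mu_1\geq\mu_0^{1-t}\mu_1^t$ and H\"older's inequality give
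\begin{equation*}
H_\alpha\big(\nu\,\|\,(1-t)\mu_0+t\mu_1\big)\leq H_\alpha(\nu\|\mu_0)^{1-t}H_\alpha(\nu\|\mu_1)^t,
\end{equation*}
which is (F3). Without absolute continuity the right-hand side is infinite. The orders $0$, $1$ and $\infty$ follow by taking limits.

\section{Proofs of Lemma~\ref{lem:pair} and Proposition~\ref{prop:bounds}}\label{app:bounds}\noindent
\textbf{Lemma~\ref{lem:pair}.} Normalise the positive and negative parts of $\nu-\mu$ to write $\nu-\mu=\tau(p-q)$, where $\tau>0$ and $p,q\in\calP(\X)$ have disjoint supports. Set $W_x=\delta_x\otimes q$ if $p(x)>0$, and $W_x=p\otimes\delta_x$ otherwise. The output pair always contains $x$. Since $pW=p\otimes q=qW$, we have $\nu W=\mu W$.\hfill$\blacksquare$

\medskip\noindent
For Proposition~\ref{prop:bounds}, fix $\nu,\mu$ with $0<D_\alpha(\nu\|\mu)<\infty$, and abbreviate $\omega=\omega(K)$ and $\rho=\rho(K)$. If all rows of $K$ coincide, then $\nu K=\mu K$ and both bounds hold. We may therefore assume $\omega<1$ and $\rho<1$.

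\medskip\noindent
\textbf{Part a).} If $\omega=0$, the claim is (F1). Otherwise, for $a,b\in\X$ let $r_{ab}$ be the measure $\min\{K_a,K_b\}$ normalised to have mass one. Its mass before normalisation is at least $\omega$, so $\omega r_{ab}\leq K_x$ for $x\in\{a,b\}$. With $W$ from Lemma~\ref{lem:pair}, define
\begin{equation*}
L_x\triangleq\sum_{a,b\in\X}W(a,b|x)\,r_{ab}.
\end{equation*}
The two properties of $W$ give $\nu L=\mu L$ and $\omega L_x\leq K_x$. Hence $R\triangleq(K-\omega L)/(1-\omega)$ is a Markov kernel, and by (F2) and (F1),
\begin{equation*}
D_\alpha(\nu K\|\mu K)\leq\omega D_\alpha(\nu L\|\mu L)+(1-\omega)D_\alpha(\nu R\|\mu R)\leq(1-\omega)D_\alpha(\nu\|\mu).\tag*{$\blacksquare$}
\end{equation*}

\medskip\noindent
\textbf{Part b).} Averaging~\eqref{eq:ultra} over $x'\sim\nu$ gives $K_x\geq\rho\,\nu K$ for every $x$. Hence
\begin{equation*}
R_x\triangleq\frac{K_x-\rho\,\nu K}{1-\rho}
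\end{equation*}
defines a Markov kernel. It satisfies $\nu K=\nu R$ and $\mu K=\rho\,\nu R+(1-\rho)\,\mu R$. By (F3) and (F1),
\begin{equation*}
D_\alpha(\nu K\|\mu K)\leq\rho D_\alpha(\nu R\|\nu R)+(1-\rho)D_\alpha(\nu R\|\mu R)\leq(1-\rho)D_\alpha(\nu\|\mu).\tag*{$\blacksquare$}
\end{equation*}

\section{Proof of Theorem~\ref{thm:dichotomy}}\label{app:dichotomy}\noindent
For $x\neq x'$ and $0<t<1$, put $\mu_t\triangleq t\delta_x+(1-t)\delta_{x'}$. Then $D_\alpha(\delta_x\|\mu_t)=\log(1/t)$ at every order.

\medskip\noindent
\textbf{Part a).} If no two rows have disjoint supports, then $\omega(K)>0$, and Proposition~\ref{prop:bounds}a) gives $\eta_\alpha(K)<1$. If $K_x$ and $K_{x'}$ have disjoint supports, then $\mu_tK=tK_x$ on $\supp(K_x)$. Thus $D_\alpha(\delta_xK\|\mu_tK)=\log(1/t)$ as well, and $\eta_\alpha(K)=1$. Under the reverse KL convention at $\alpha=0$, use this computation at order $1$ and exchange the two inputs.

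\medskip\noindent
\textbf{Part b).} If all rows have the same support, then $\rho(K)>0$, and Proposition~\ref{prop:bounds}b) gives $\eta_\alpha(K)<1$. Otherwise, choose $x,x',y$ with $K(y|x)>0=K(y|x')$. Keeping only the term of $y$ in the output divergence,
\begin{equation*}
D_\alpha(\delta_xK\|\mu_tK)\geq\log\frac1t+\frac{\log K(y|x)}{\alpha-1},
\end{equation*}
where the last term is $0$ for $\alpha=\infty$. Dividing by $\log(1/t)$ and letting $t\to0$ gives $\eta_\alpha(K)=1$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:infinity}}\label{app:infinity}\noindent
Proposition~\ref{prop:bounds}b) is the upper bound, and it settles the case $\rho\triangleq\rho(K)=1$. If $\rho<1$, choose $x,x',y$ attaining the minimum that defines $\rho$. Then $x\neq x'$, $K(y|x)>0$ and $\mu_tK(y)=\big(t+(1-t)\rho\big)K(y|x)$, with $\mu_t$ as in Appendix~\ref{app:dichotomy}. Therefore
\begin{equation*}
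\eta_\infty(K)\geq\frac{D_\infty(\delta_xK\|\mu_tK)}{D_\infty(\delta_x\|\mu_t)}\geq\frac{\log\big(t+(1-t)\rho\big)}{\log t}\longrightarrow1-\rho\qquad\text{as }t\to1.\tag*{$\blacksquare$}
\end{equation*}

\section{Proof of Theorem~\ref{thm:binary}}\noindent
For $\alpha=\infty$, the pairs in Appendix~\ref{app:infinity} already approach the supremum. Let $1\leq\alpha<\infty$, and let $\lambda\in[0,1]$ be the supremum over pairs on a common two-point set. Take $\nu\ll\mu$ with $\nu\neq\mu$, and write $\nu=f\mu$. Let $W$ be given by Lemma~\ref{lem:pair}, and put $w=\nu W=\mu W$. For each pair $u\in\supp(w)$, the probability measures
\begin{equation*}
\nu_u(x)\triangleq\frac{\nu(x)W(u|x)}{w(u)},\qquad\mu_u(x)\triangleq\frac{\mu(x)W(u|x)}{w(u)}
\end{equation*}
are supported on the coordinates of $u$ and satisfy $\nu_u=f\mu_u$. Thus $D_\alpha(\nu_uK\|\mu_uK)\leq\lambda D_\alpha(\nu_u\|\mu_u)$, trivially so when $\nu_u=\mu_u$. Their averages under $w$ are $\nu$ and $\mu$. For $\alpha>1$, joint convexity of $H_\alpha$ and concavity of $s\mapsto s^\lambda$ give
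\begin{equation*}
H_\alpha(\nu K\|\mu K)\leq\sum_uw(u)H_\alpha(\nu_uK\|\mu_uK)\leq\sum_uw(u)\big(\E_{\mu_u}[f^\alpha]\big)^\lambda\leq\big(\E_\mu[f^\alpha]\big)^\lambda=H_\alpha(\nu\|\mu)^\lambda.
\end{equation*}
For $\alpha=1$, (F2) gives $D_1(\nu K\|\mu K)\leq\lambda\sum_uw(u)\E_{\mu_u}[f\log f]=\lambda D_1(\nu\|\mu)$. In both cases $\eta_\alpha(K)\leq\lambda$, and the reverse inequality holds by definition.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:sets}}\noindent
Let $\lambda$ be the supremum over sets, so that $0\leq\lambda\leq\eta_\infty(\mu,K)\leq1$. Fix $y\in\supp(\mu K)$, and let $\sigma(x)\triangleq\mu(x)K(y|x)/\mu K(y)$ be the posterior distribution of the input. If $0<\mu(A)<1$, then $D_\infty(\mu_{|A}\|\mu)=-\log\mu(A)$, and so
\begin{equation*}
\frac{\sigma(A)}{\mu(A)}=\frac{\mu_{|A}K(y)}{\mu K(y)}\leq\mu(A)^{-\lambda}.
\end{equation*}
Thus $\sigma(A)\leq\mu(A)^{1-\lambda}$ whenever $\mu(A)>0$, the case $\mu(A)=1$ being trivial. Now let $\nu=f\mu$ be a probability measure, and let $M=\max_{x\in\supp(\mu)}f(x)=e^{D_\infty(\nu\|\mu)}$. Since $\int_0^M\mu(f>s)\,\mathrm ds=\E_\mu[f]=1$, Jensen's inequality on $[0,M]$ gives
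\begin{equation*}
\frac{\nu K(y)}{\mu K(y)}=\E_\sigma[f]=\int_0^M\sigma(f>s)\,\mathrm ds\leq\int_0^M\mu(f>s)^{1-\lambda}\,\mathrm ds\leq M\left(\frac1M\right)^{1-\lambda}=M^\lambda.
\end{equation*}
Maximising over $y$ and taking logarithms yields $D_\infty(\nu K\|\mu K)\leq\lambda D_\infty(\nu\|\mu)$. Hence $\eta_\infty(\mu,K)=\lambda$.\hfill$\blacksquare$

\end{document}
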